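\documentclass[reqno]{amsart}
\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\proofname}{\bf Proof}

\newcommand{\F}{\mathcal{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hk}{hk}

\begin{document}

\title[Singly-generated Yang-Baxter relation planar algebras]{A short proof of the classification of singly-generated Yang-Baxter relation planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

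\begin{abstract}
We give a short proof of Liu's theorem that a singly-generated Yang-Baxter relation planar algebra is Bisch-Jones, Birman-Murakami-Wenzl, or a member of his sequence $\sC^N_\bullet$.
The argument does not use the earlier classifications in small dimension.
We construct $\sC^N_\bullet$ by writing its generator as an explicit matrix on walks in a truncated Young lattice.
Consistency, positivity, the principal graph and the trace formula all follow from this matrix.
\end{abstract}
\maketitle

\section{Introduction}
This paper reproves the two main theorems of Liu's paper \cite{Liu15}, the classification and the trace formula. The proof has three parts.
(1)~We show that the defect of a suitable 2-box in the braid relation is an uncappable eigenvector of the rotation.
(2)~We combine this with the structure of an algebra generated by two projections, and obtain the classification.
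(3)~We use the same fact to check the relations of Liu's planar algebra for an explicit matrix, and obtain existence.

\subsection{Yang-Baxter relation planar algebras}
Subfactor planar algebras generated by one 2-box were classified in \cite{BJ00,BJ03,BJL17} when the 3-box space has dimension at most 14. Liu quoted these papers and treated dimension 15, assuming a Yang-Baxter relation. He wrote that relation with unknown coefficients and solved the polynomial equations that they must satisfy.

We treat all dimensions together. Modulo the basic construction, the 3-box algebra has dimension at most six and is generated by two projections. This yields either a biprojection, or the braid relation up to diagrams with fewer crossings. In the second case an orthogonality argument removes the error term.

\subsection{Skein theoretic construction}
Most of \cite{Liu15} is devoted to the existence of the third family. Consistency is proved there by averaging HOMFLY-PT polynomials and passing through a chain of quotients. Positivity requires generic matrix units, a recursion for their traces, and a specialization to roots of unity.

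We replace all of these by formula \eqref{R}. It defines a self-adjoint operator on a Hilbert space, so consistency and positivity follow as soon as it satisfies the relations. Only the braid relation is not immediate. A commutation rule with a diagonal operator shows that almost all entries of the defect vanish, and each remaining entry is the difference of two identical products.

\subsection{Connections with earlier work}
The theorems, the presentation \eqref{C} and the evaluation argument of Proposition \ref{evaluation} are Liu's. The edge labels in Section \ref{consistency} are the eigenvalues of his Murphy operators, and the product formula \eqref{corner} occurs in his computation of the trace \cite[\S7]{Liu15}. He derives these data from the planar algebra, whereas we build the planar algebra from them. No result of \cite{Liu15} is assumed below.

Formula \eqref{R} is modelled on the orthogonal forms for Hecke algebras \cite{Wen88} and for Brauer and BMW algebras \cite{Naz96,LR97}. Partial fractions are used to verify such forms in \cite{AMR06}. Inheriting positivity from a graph planar algebra is a method of Jones; see \cite{Jon00,Pet10,BMPS12}. Two ideas in Section \ref{classification} appear in \cite{BJL17}: asking whether the depth two vertices have a common neighbour at depth three, and recognizing BMW from a bi-invertible 2-box.

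The later papers \cite{LR20,PR23} build on Liu's theorems. Skein presentations of the related categories coming from conformal embeddings are studied in \cite{EMS25,EMK26}. We do not know of another complete proof of the classification.

\subsection{Definitions}
Let $\delta$ be the value of a circle, $h$ the cup-cap 2-box, and $e=h/\delta$. For a 2-box $x$, let $x_j$ be $x$ placed on strings $j$ and $j+1$. Let $\F$ be the counterclockwise rotation by one click.

\begin{definition}
A subfactor planar algebra $\sP_\bullet$ generated by its 2-boxes is a Yang-Baxter relation planar algebra if, in both shadings, each product $x_2y_1z_2$ of 2-boxes is a linear combination of products $x'_1y'_2z'_1$. It is singly-generated if $\dim\sP_{2,\pm}=3$.
\end{definition}

Liu's planar algebra $\sC_\bullet$ is unshaded, has $\delta=i(q+q^{-1})/(q-q^{-1})$, and is presented by one 2-box $R$ with the relations
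\begin{equation}\label{C}
\begin{gathered}
\F(R)=iR,\qquad Rh=0,\qquad R^2=1-e,\\
U_1U_2U_1=U_2U_1U_2,\quad\text{where } U=R+(i+h)/\delta .
\end{gathered}
\end{equation}
For $q=e^{i\pi/(2N+2)}$, its quotient by the null space of the trace is denoted by $\sC^N_\bullet$. Let $YL(N)$ be the subgraph of Young's lattice formed by the diagrams whose hook lengths $\hk(c)$ are all at most $N$.

\subsection{Main results}

\begin{theorem}[Classification]\label{main classification}
Every singly-generated Yang-Baxter relation planar algebra is
\begin{itemize}
\item[(1)] a Bisch-Jones planar algebra,
\item[(2)] a Birman-Murakami-Wenzl (BMW) planar algebra, or
\item[(3)] $\sC^N_\bullet$ or its complex conjugate, for an integer $N\geq2$.
\end{itemize}
\end{theorem}

In \cite{Liu15} the two conjugates in (3) are listed under one name.

\begin{theorem}[Positivity]\label{main positivity}
For every $N\geq2$, $\sC^N_\bullet$ is a singly-generated Yang-Baxter relation planar algebra, with principal graph $YL(N)$.
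\end{theorem}

\begin{theorem}[Trace formula]\label{main trace}
Over $\C(q)$, each $\sC_n$ is a direct sum of full matrix algebras, and the principal graph of $\sC_\bullet$ is Young's lattice. A minimal idempotent of type $\lambda$ has trace
$$d_\lambda=\prod_{c\in\lambda}\frac{i(q^{\hk(c)}+q^{-\hk(c)})}{q^{\hk(c)}-q^{-\hk(c)}}.$$
The same formula holds in $\sC^N_\bullet$ for $\lambda\in YL(N)$.
\end{theorem}

We do not revisit the applications in \cite[\S\S9--10]{Liu15}.

\subsection{Organization of the paper}
Section \ref{preliminaries} collects standard facts. Section \ref{YBR} contains the evaluation argument and the lemma on the braid defect. Theorem \ref{main classification} is proved in Section \ref{classification}. The matrix is constructed in Section \ref{consistency}, and Theorems \ref{main positivity} and \ref{main trace} are completed in Section \ref{representations}. The last two sections do not depend on Section \ref{classification}.

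\section{Preliminaries}\label{preliminaries}

\subsection{Planar algebras}
See \cite{Jon99} for the definitions. In a product $xy$ we draw $x$ above $y$, and $\tr$ is the unnormalized trace. On 2-boxes $\F$ exchanges $1$ and $h$, and $\F^2$ is the contragredient. The following identities for 2-boxes are isotopies:
\begin{gather}
x_1h_2=\F(x)_2h_1h_2,\qquad h_1x_2=h_1h_2\F(x)_1,\label{slide}\\
\F(x_2y_1z_2)=x_1\F(z)_2\F(y)_1,\qquad \F(x_1y_2z_1)=\F(y)_2\F(x)_1z_2.\label{rotate}
\end{gather}
Equation \eqref{slide} remains true if the indices $1,2$ are exchanged and $\F$ is replaced by $\F^{-1}$. In a subfactor planar algebra we have $\F(x)^*=\F^{-1}(x^*)$ and $\tr(\F(x)\F^{-1}(y))=\tr(xy)$, and $\delta$ is at least the norm of the principal graph.

\subsection{Graph planar algebras}\label{GPA}
Take a locally finite bipartite graph without multiple edges, with positive vertex weights satisfying $\sum_{\mu\sim\lambda}d_\mu=\delta d_\lambda$. Its graph planar algebra $\sG_\bullet$ is a planar $*$-algebra in which circles have the value $\delta$ \cite{Jon00}. We let walks start at vertices of either parity, so that $\sG_\bullet$ is unshaded.

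An $n$-box is an operator on the space with orthonormal basis the walks of length $n$, which preserves both endpoints. The involution is the adjoint, and $x_j$ acts on steps $j$ and $j+1$. We index a matrix entry by a closed walk, namely the output walk followed by the reverse of the input walk. Then $\F$ moves the base point forward by one step and multiplies the entry by a positive number. For 2-boxes,
\begin{equation}\label{Fourier}
\F(x)(\mu,\nu,\mu',\lambda)=\sqrt{\frac{d_\lambda d_\nu}{d_\mu d_{\mu'}}}\;x(\lambda,\mu,\nu,\mu').
\end{equation}
In particular the non-zero entries of $h$ are $h(\lambda,\mu,\lambda,\mu')=\sqrt{d_\mu d_{\mu'}}/d_\lambda$. The 0-boxes are the functions on vertices, and
\begin{equation}\label{GPA trace}
\tr(x)(\lambda)=\sum_\nu\frac{d_\nu}{d_\lambda}\Tr\big(x\text{ on the walks from $\lambda$ to $\nu$}\big).
\end{equation}

\subsection{The Hecke algebra of type A}\label{hecke}
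Put $[k]=(q^k-q^{-k})/(q-q^{-1})$, and assume $[2],\dots,[n]\neq0$. Let $Q_1,\dots,Q_{n-1}$ be idempotents such that the elements $q-[2]Q_j$ satisfy the braid relations. They generate a quotient of the Hecke algebra, of dimension at most $n!$. The antisymmetrizers $f^{(1)},\dots,f^{(n)}$, given by
\begin{equation}\label{antisymmetrizer}
f^{(1)}=1,\qquad [k+1]f^{(k+1)}=[2][k]\,f^{(k)}Q_kf^{(k)}-[k-1]f^{(k)},
\end{equation}
are idempotents; see \cite{Wen88}.

\section{Yang-Baxter relation planar algebras}\label{YBR}

\subsection{General theory}
Consider a planar algebra in which circles have a value $\delta\neq0$, and a non-zero 2-box $R$ with
\begin{equation}\label{2box}
\F(R)=\omega R,\qquad Rh=0,\qquad R^2=aR+1-e,\qquad \omega^4=1 .
\end{equation}
In the shaded case $R$ stands for a pair $R_\pm$, and its position in a diagram decides which one is meant. Equations are then read in both shadings, and $a=a_\pm$ may depend on the shading. All four caps of $R$ vanish. If $\omega^2=-1$, then applying $\F^2$ to the quadratic relation gives $a=0$.

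The span $B$ of $1,h,R$ is a commutative algebra. Let $L$ be the span of the fourteen 3-boxes
\begin{gather*}
1,\ h_1,\ h_2,\ h_1h_2,\ h_2h_1;\qquad R_1,\ h_2R_1,\ h_1R_2,\ R_2,\ R_2h_1,\ R_1h_2;\\
R_1R_2,\quad R_2R_1,\quad R_1h_2R_1=R_2h_1R_2 .
\end{gather*}
Each of the first eleven has a string joining two neighbouring boundary points. Up to scalars, $\F$ permutes the last three cyclically. By \eqref{slide} and \eqref{2box}, the products $x_1y_2z_1$ and $x_2y_1z_2$ with $x,y,z\in\{1,h,R\}$ lie in $L$ unless $x=y=z=R$. Thus
$$B_1B_2B_1=L+\C R_1R_2R_1,\qquad B_2B_1B_2=L+\C R_2R_1R_2 .$$

\begin{proposition}[Evaluation]\label{evaluation}
Suppose that $R$ generates the planar algebra and $B_2B_1B_2\subset B_1B_2B_1$. Then all box spaces are finite dimensional. The 0-boxes and 1-boxes are scalars, the 2-box space is $B$, and the 3-box space is $B_1B_2B_1$. The value of a closed diagram is determined by $\delta$ and the coefficients of the relations.
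\end{proposition}

\begin{proof}
Let $\sA_n$ be the unital algebra of $n$-boxes generated by $B_1,\dots,B_{n-1}$. Then $\sA_{n+1}=\sA_nB_n\sA_n$, because by induction
$$B_n\sA_nB_n=\sA_{n-1}B_nB_{n-1}B_n\sA_{n-1}\subset\sA_nB_n\sA_n .$$
Hence $\sA_n$ is finite dimensional, and closing the last string maps $\sA_{n+1}$ into $\sA_n$.

Cut any $n$-box diagram into horizontal slices, each containing one cup, one cap or one upright $R$. Add circles on the right across the cuts, and arcs at the top and bottom, until every level meets the same number $m$ of strings. Each slice now lies in $\sA_m$. Closing the last $m-n$ strings returns the original diagram times a power of $\delta$. So the diagram lies in $\sA_n$.
\end{proof}

Consequently, two subfactor planar algebras generated by self-adjoint 2-boxes with the same such relations are isomorphic. Indeed, each is the span of all diagrams modulo the null space of the same trace.

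Now assume $a_+=a_-$, and put $U=R+s+th$ for scalars $s,t$. Expanding the product shows that $U\F(U)$ is the scalar $\gamma=\omega+st$, provided that
\begin{equation}\label{st}
t=-\omega(a+s),\qquad s^2+t^2+\delta st=\omega/\delta .
\end{equation}
We allow $\gamma=0$. The next lemma is used for both the classification and the construction.

\begin{lemma}[Braid defect]\label{defect}
Assume \eqref{st}, and let $T=U_2U_1U_2-U_1U_2U_1$.
\begin{itemize}
\item[(1)] $T=U_2U_1R_2-R_1U_2U_1$ and $Th_2=0$.
\item[(2)] $\F(T)=-\omega^2T$.
\item[(3)] In a subfactor planar algebra, if $R_2R_1R_2-R_1R_2R_1\in L$, then $T=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $D(x,y,z)=x_2y_1z_2-z_1y_2x_1$. By \eqref{rotate}, $\F D(x,y,z)=-D(\F y,\F z,x)$.

(1) By \eqref{slide}, $U_2U_1h_2=\gamma h_1h_2=h_1U_2U_1$. So $D(U,U,\cdot)$ vanishes on $h$, and it clearly vanishes on $1$. Hence $T=D(U,U,R)$, and $Th_2=-\gamma R_1h_1h_2=0$.

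(2) For the same reason $T=D(U,U,\omega\F^{-1}U)$, so $\F(T)=-\omega D(\F U,U,U)$. Now
$$\F U=\omega U+(t-\omega s)+(s-\omega t)h,$$
and $D(1,U,U)=0$. If $\omega^2=-1$, then $s-\omega t=0$ by \eqref{st}. If $\omega^2=1$, then $\F^{-1}U=\F U$, and the mirror image of the computation in (1) gives $D(h,U,U)=0$. In both cases $\F(T)=-\omega^2T$.

(3) By (1) and (2), all six caps of $T$ vanish. So $\tr(Ty)=0$ for the first eleven elements $y$ spanning $L$. Modulo these, $\omega^2R_1R_2$ equals $W=\F(U)_1\F(U)_2$. Since $WU_2U_1=U_2U_1W=\gamma^2$, part (1) gives
$$\tr(TW)=\gamma^2(\tr R_2-\tr R_1)=0 .$$
By (2), the rotations of $R_1R_2$ also pair to zero with $T$. Thus $\tr(TL)=0$. The hypothesis gives $T\in L=L^*$, so $\tr(TT^*)=0$.
\end{proof}

\subsection{Examples}\label{examples}
(1) A \emph{biprojection} is a 2-box projection $b$ such that $\F(b)$ is a multiple of a projection and $b_1$ commutes with $\F(b)_2$. These correspond to intermediate subfactors \cite{Bis94}. The \emph{Bisch-Jones}, or Fuss-Catalan, planar algebras are the subfactor planar algebras generated by a biprojection $b\neq e,1$ \cite{BJ97}.

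(2) The \emph{BMW} planar algebras \cite{BW89,Mur87} are the subfactor planar algebras generated by an invertible 2-box $g$ with
\begin{equation}\label{BMW}
\F(g)=\omega g^{-1},\quad gh\in\C h,\quad g-g^{-1}\in\C(1-\omega h),\quad g_1g_2g_1=g_2g_1g_2,
\end{equation}
where $\omega=\pm1$. For $\omega=1$ these are the relations of the Kauffman polynomial. For $\omega=-1$ they are the same relations after the sign change $h\mapsto-h$, which makes the circle positive in the symplectic case; see \cite[\S2.4]{BJL17}.

(3) The relations \eqref{C} are the case $\omega=i$, $s=i/\delta$, $t=1/\delta$, for which $\gamma=i(1+\delta^{-2})$. When Lemma \ref{defect}(1) is expanded using \eqref{slide}, the terms with two $R$'s cancel, and $T=0$ becomes
$$R_1R_2R_1-R_2R_1R_2=\delta^{-2}\big(R_1-R_2+i(h_1R_2+h_2R_1-R_1h_2-R_2h_1)\big).$$
This is the relation drawn in \cite[Definition 5.1]{Liu15}, where the rotation is taken in the opposite direction. The idempotent $Q=(1-e-R)/2$ satisfies $q-[2]Q=[2]U/2$, so Section \ref{hecke} applies to its shifts.

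\section{Classifications}\label{classification}
Let $\sP_\bullet$ be a singly-generated Yang-Baxter relation planar algebra. Since $\sP_{1,+}\otimes\sP_{1,-}$ embeds in $\sP_{2,+}$, the 1-boxes are scalars. In each shading the 2-box algebra is $\C^3$, with minimal projections $e,P,Q$. Put
$$R=\sqrt{\frac{\tr Q}{\tr P}}\,P-\sqrt{\frac{\tr P}{\tr Q}}\,Q .$$
Then $R$ is self-adjoint, spans the orthogonal complement of $1$ and $h$, and satisfies $Rh=0$ and $R^2=aR+1-e$. The number $a$ depends only on $\delta$ and $\tr P$. Since $\tr(R^2)=\delta^2-1$ in both shadings, we have $\delta>1$ and $\F(R_+)=\omega R_-$ with $|\omega|=1$. Taking adjoints gives $\F(R_-)=\omega R_+$, and $\F^4=1$ gives $\omega^4=1$. So \eqref{2box} holds. We are still free to exchange the names $P$ and $Q$ in either shading.

Let $\sI$ be the ideal of $\sP_{3,+}$ generated by the minimal projection $e_2$. It is the full matrix algebra on
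$$\sP_{3,+}h_2=B_1h_2=B_2h_1h_2,$$
and $\sI=B_1h_2B_1\subset L$. This module is the regular representation of both $B_1$ and $B_2$. So $P_1$, $Q_1$, $P_2$ and $Q_2$ have rank one on it.

The $C^*$-algebra $H=\sP_{3,+}/\sI$ is generated by $1$ and the images $p,p'$ of $P_1,P_2$. By Proposition \ref{evaluation} it is spanned by
\begin{equation}\label{six}
1,\quad p,\quad p',\quad pp',\quad p'p,\quad pp'p .
\end{equation}
Rotating the equality $\sP_{3,-}=B_1B_2B_1$ shows that $pp'p$ may be replaced by $p'pp'$ in this list.

\begin{lemma}\label{two projections}
If $H$ is non-commutative, or if $\omega^2=-1$, then the projections can be named so that $a_+=a_-$ and $R_2R_1R_2-R_1R_2R_1\in L$.
\end{lemma}

\begin{proof}
Since $\sI\subset L$, it suffices to arrange $\tr P_+=\tr P_-$ and $pp'p-p'pp'\in\C(p-p')$. The other shading then follows by rotation. If $H$ is commutative and $\omega^2=-1$, then $a_\pm=0$ and both conditions are clear.

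Otherwise $H=M_2(\C)\oplus\C^k$ with $k\leq2$, since $\dim H\leq6$. In the summand $M_2(\C)$ the projections $p,p'$ have rank one, so there $pp'p=\tau p$ and $p'pp'=\tau p'$ for one number $\tau$.

Suppose that $k=2$ and that the two characters of $H$ agree on $p$. Replacing $p$ by $1-p$ if necessary, both vanish on $p$. Then $pp'p=\tau p$ in $H$, and \eqref{six} gives $\dim H\leq5$, a contradiction. The same applies to $p'$. So, whatever $k$ is, after replacing $p'$ by $1-p'$ if necessary, every character takes the same value on $p$ and $p'$.

Now $pp'p-p'pp'=\tau(p-p')$ in $H$. Moreover $P_1$ and $P_2$ have equal ranks in every simple summand of $\sP_{3,+}$, including $\sI$. So their traces $\delta\tr P_+$ and $\delta\tr P_-$ are equal.
\end{proof}

\subsection{The generator is self-contragredient}
Here $\omega=\pm1$, and $\F^2$ is the identity on 2-boxes.

\begin{proposition}\label{case BJ}
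If $H$ is commutative, then $\sP_\bullet$ is Bisch-Jones.
\end{proposition}

\begin{proof}
For $x,y,z\in\sP_{2,+}$ put $\Delta(x,y,z)=x_1\F(y)_2z_1$. By \eqref{rotate}, $\F^2\Delta(x,y,z)=\Delta(y,z,x)$.
The space $Q_1\sP_{3,+}P_1=Q_1\sI P_1$ is one dimensional, so $\Delta(Q,P,P)$ and $\Delta(Q,Q,P)$ are linearly dependent. Their images under $\F^2$ lie in $P_1\sP_{3,+}$ and $Q_1\sP_{3,+}$ respectively, so one of them is zero. Exchanging $P$ and $Q$ if necessary, we have $\Delta(Q,P,P)=0$.

Let $b=e+P=1-Q$. Since $\Delta(x,e,z)=\delta^{-1}(xz)_1$, the terms $\Delta(Q,e,b)$ and $\Delta(Q,P,e)$ vanish as well. Hence $(1-b_1)\F(b)_2b_1=0$. As $\F(b)$ is self-adjoint, $b_1$ commutes with $\F(b)_2$. Multiply this commutation relation by $h_2$ on the right. By \eqref{slide}, $\F(b)^2$ is a multiple of $\F(b)$. So $b$ is a biprojection, and it generates $\sP_\bullet$.
\end{proof}

\begin{proposition}\label{case BMW}
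If $H$ is non-commutative, then $\sP_\bullet$ is BMW.
\end{proposition}

\begin{proof}
Name the projections as in Lemma \ref{two projections}. The summand $M_2(\C)$ is a depth three vertex joined to both depth two vertices. So the principal graph properly contains a 4-cycle, and $\delta>2$. The equations \eqref{st} read
$$s+\omega t=-a,\qquad(\delta-2\omega)st=\omega/\delta-a^2,$$
and therefore have a solution. By Lemma \ref{defect}(3), $U$ satisfies the braid relation.

Suppose $\gamma=0$. In the summand $M_2(\C)$ we have $\F(U)_1\neq0$, so $U_1$ is singular there. The pair $(U_1,U_2)$ is then a non-zero multiple of $(p,p')$ or of $(1-p,1-p')$. But rank one projections that satisfy the braid relation are equal or orthogonal, and cannot generate $M_2(\C)$. Hence $\gamma\neq0$.

Since $U-\omega\F(U)=(s-\omega t)(1-\omega h)$, the generator $g=U/\sqrt{\omega\gamma}$ satisfies \eqref{BMW}.
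\end{proof}

\subsection{The generator is non-self-contragredient}

\begin{proposition}\label{case C}
If $\omega^2=-1$, then $\sP_\bullet$ or its complex conjugate is $\sC^N_\bullet$ for some $N\geq2$.
\end{proposition}

\begin{proof}
Name the projections as in Lemma \ref{two projections}. After complex conjugation we may assume $\omega=i$. By Lemma \ref{defect}(3), the relations \eqref{C} hold. Write $\delta=\cot\theta$ and $q=e^{i\theta}$ with $0<\theta<\pi/4$.

Closing the right string of $Q=(1-e-R)/2$ gives $(\delta-\delta^{-1})/2=\cot2\theta$. As long as $(k+1)\theta<\pi$, the antisymmetrizer $f^{(k+1)}$ is a projection, and \eqref{antisymmetrizer} gives
$$\tr f^{(k+1)}=\frac{[2][k]\cot2\theta-[k-1]\cot\theta}{[k+1]}\,\tr f^{(k)}=\cot\big((k+1)\theta\big)\tr f^{(k)} .$$
If no multiple of $\theta$ were equal to $\pi/2$, then the first $n$ with $n\theta>\pi/2$ would give $\tr f^{(n)}<0$. So $\theta=\pi/(2N+2)$ with $N\geq2$. By Proposition \ref{evaluation} and the remark following it, $\sP_\bullet\cong\sC^N_\bullet$.
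\end{proof}

Propositions \ref{case BJ}, \ref{case BMW} and \ref{case C} prove Theorem \ref{main classification}.

\section{Consistency and positivity}\label{consistency}
Fix $N\geq2$, and put $\theta=\pi/(2N+2)$, $q=e^{i\theta}$ and $\delta=\cot\theta$. The content of the cell in row $j$ and column $l$ is $l-j$. A diagram lies in $YL(N)$ exactly when its cells have at most $N$ different contents. We give it the weight
$$d_\lambda=\prod_{c\in\lambda}\cot(\hk(c)\theta)>0 .$$

\subsection{The weighted graph}
A \emph{step} is a directed edge of $YL(N)$. If it adds a cell of content $k$, it has \emph{sign} $+$ and \emph{label} $q^{2k}$. If it removes such a cell, it has sign $-$ and label $-q^{2k}$. Reversing a step negates its label. Put
$$K(u,v)=\frac{u-v}{u+v},\qquad \kappa(u,v)=\frac{i}{\delta}\,\frac{v+u}{v-u}.$$
On labels, $K$ is imaginary and $\kappa$ is real.

\begin{lemma}\label{vertex}
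The labels of the steps leaving a vertex $\lambda$ have distinct squares. For such a step $\lambda\to\mu$ with label $u$, put $w_u=d_\mu/(\delta d_\lambda)$. Then, with $u,u',v$ ranging over these labels,
\begin{equation}\label{sums}
\sum_vw_v=1,\qquad\sum_vw_vK(u,v)=0,\qquad
\sum_vw_v\big(1+K(u,v)K(v,u')\big)=\begin{cases}1/w_u,&u=u',\\0,&u\neq u'.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Call the addable and removable cells of $\lambda$ in the full Young lattice its corners, and give them signs and labels as above. Ordered by content, they alternate in sign, beginning and ending with $+$. If $\lambda$ has fewer than $N$ contents, every corner gives a step. Otherwise exactly the two extreme corners do not. Their contents differ by $N+1$, so their labels are opposite. In both cases the number of steps is odd, and their contents differ by at most $N$. Since $q^4$ has order $N+1$, the labels have distinct squares.

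We claim that
\begin{equation}\label{corner}
w_u=\prod_{v\neq u}\frac{u+v}{u-v}.
\end{equation}
The factors of two opposite labels cancel, so we may let $v$ run over all other corners.

Let the step add or remove the cell $c$, of content $k$. Only the hooks in the row and column of $c$ change, each by one. Cut that row of $\lambda$ into maximal runs of cells whose columns have equal length. The hook lengths in a run are consecutive, so its contribution to $d_\mu/d_\lambda$ telescopes to
$$\left(\frac{\cot((k-k')\theta)}{\cot((k-k'')\theta)}\right)^{\pm1}.$$
Here $\pm$ is the sign of $c$, $k'$ is the content of the addable corner in the first column of the run, and $k''$ is the content of the removable corner in its last column. If the latter corner is $c$, its factor is omitted. Treat the column of $c$ in the same way. This count misses $c$ if it is added, and meets it twice if it is removed, so in both cases the total is $w_u$. Thus $w_u$ has one factor for each other corner, of content $l$ say. The factor is $\cot(|k-l|\theta)$ if that corner has the sign of $c$, and $\tan(|k-l|\theta)$ if not.

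The corresponding factors in \eqref{corner} are $-i\cot((k-l)\theta)$ and $i\tan((k-l)\theta)$. Their phases cancel in consecutive pairs on each side of $c$. If $c$ is removable, one corner is left over on each side, and these two have phases $i$ and $-i$. This proves \eqref{corner}.

By \eqref{corner}, the rational function $\prod_vK(z,v)-\sum_vw_vK(z,v)$ has no poles. It takes opposite values at $0$ and $\infty$, because the number of steps is odd. Hence
$$\prod_vK(z,v)=\sum_vw_vK(z,v).$$
Setting $z=\infty$ and $z=u$ gives the first two identities in \eqref{sums}. Since $2z\,\partial_zK(z,v)=1-K(z,v)^2$, differentiating at $z=u$ gives the third for $u=u'$. For $u\neq u'$ the third follows from the second, because
\[K(u,u')\big(1+K(u,v)K(v,u')\big)=K(u,v)+K(v,u').\qedhere\]
\end{proof}

It follows that the labels $u,v$ of two consecutive steps have distinct squares, unless the second step reverses the first. In that case $v=-u$.

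\begin{lemma}\label{square}
Let $(\lambda,\mu,\nu)$ be a walk with labels $u,v$, where $\nu\neq\lambda$. If it is the only walk of length two from $\lambda$ to $\nu$, then $\kappa(u,v)^2=1$. Otherwise there is exactly one other such walk $(\lambda,\mu',\nu)$, which makes the same two changes in the opposite order. In that case $\kappa(u,v)^2<1$ and
\begin{equation}\label{square identity}
d_\lambda d_\nu\big(1-\kappa(u,v)^2\big)=d_\mu d_{\mu'}\big(1-\kappa(-v,u)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The diagrams $\lambda$ and $\nu$ differ in two cells. Let their contents differ by $m>0$. Then $\kappa(u,v)^2$ is $\tan^2\theta\cot^2m\theta$ if the two steps have equal signs, and $\tan^2\theta\tan^2m\theta$ if not.

The opposite order is unavailable in just two cases. In the first, the signs are equal and the cells are adjacent, so $m=1$. In the second, the signs are $-+$ and $\lambda\cup\nu$ has $N+1$ contents. The two cells then carry the extreme contents, so $m=N$. In both cases $\kappa^2=1$.

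In all other cases the two walks form a square and $2\leq m\leq N-1$, so $\kappa^2<1$. Identity \eqref{square identity} is invariant under rotating the square, so assume $\lambda\subset\mu\subset\nu$. Exactly one hook contains both new cells. Its lengths in $\lambda,\mu,\mu',\nu$ are $m-1,m,m,m+1$. Hence
\[\frac{d_\lambda d_\nu}{d_\mu d_{\mu'}}=\frac{\cot((m-1)\theta)\cot((m+1)\theta)}{\cot^2m\theta}=\frac{1-\tan^2\theta\tan^2m\theta}{1-\tan^2\theta\cot^2m\theta}.\qedhere\]
\end{proof}

\subsection{The generator}
The first identity in \eqref{sums} says that the weights $d_\lambda$ define a graph planar algebra $\sG_\bullet$ with circle parameter $\delta$. A walk from a given vertex is determined by its labels, and we write it as $|u,v,\dots\rangle$. In this notation $e|u,-u\rangle=\sum_v\sqrt{w_uw_v}\,|v,-v\rangle$. Define $R\in\sG_2$ by
\begin{equation}\label{R}
\begin{aligned}
R|u,-u\rangle&=\sum_v\sqrt{w_uw_v}\,K(v,u)\,|v,-v\rangle,\\
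R|u,v\rangle&=\kappa(u,v)\,|u,v\rangle+\phi\sqrt{1-\kappa(u,v)^2}\;|v,u\rangle\qquad(v\neq-u).
\end{aligned}
\end{equation}
Here $\phi=1,\,i,\,-1,\,-i$ when the steps of $|u,v\rangle$ have the signs $++$, $+-$, $--$, $-+$ respectively. By Lemma \ref{square}, the coefficient of $|v,u\rangle$ is zero exactly when that walk does not exist. The operator $R$ is self-adjoint.

\begin{lemma}\label{moves}
We have $Rh=0$, $R^2=1-e$ and $\F(R)=iR$.
\end{lemma}

\begin{proof}
On the walks from $\lambda$ to itself, the first two relations are the last two identities in \eqref{sums}. On the walks between two different vertices, $h=0$, and $R$ is either $\pm1$ or a $2\times2$ matrix of trace $0$ and determinant $-1$.

For the third relation, apply \eqref{Fourier} to the three kinds of closed walks $(\lambda,\mu,\nu,\mu')$. If $\mu=\mu'$, we get
$$\langle v,-v|\F(R)|{-u},u\rangle=\delta\sqrt{w_{-u}w_v}\,\kappa(u,v)=i\sqrt{w_{-u}w_v}\,K(v,-u).$$
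If $\lambda=\nu$, we get
$$\langle -v,u|\F(R)|{-v},u\rangle=\delta^{-1}K(v,u)=i\kappa(-v,u).$$
For a square, \eqref{square identity} gives
$$\langle u,-v|\F(R)|{-v},u\rangle=\phi\sqrt{1-\kappa(-v,u)^2},$$
where $\phi$ is the phase of $|u,v\rangle$. This is $i$ times the phase of $|{-v},u\rangle$. In each case the result is the entry of $iR$.
\end{proof}

\begin{theorem}[Consistency]\label{braid}
The operator $R$ satisfies all the relations \eqref{C}.
\end{theorem}

\begin{proof}
Let $T$ be the braid defect of $U=R+(i+h)/\delta$. By Lemmas \ref{moves} and \ref{defect}, $\F(T)=T$ and $Th_2=0$. Lemma \ref{defect} also applies to
$$U'=-\F^2(U)=R-(i+h)/\delta .$$
The braid defect of $U'$ is $\F^3(T)=T$.

Let $X_j$ multiply a walk by the label of its $j$th step. By \eqref{R}, the operator $X_2R-RX_1$ sends $|u,v\rangle$ to $i\delta^{-1}(u+v)|u,v\rangle$ for $v\neq-u$, and it sends $|u,-u\rangle$ to $\sum_v\sqrt{w_uw_v}\,(u-v)|v,-v\rangle$. So it equals $i\delta^{-1}(X_1+X_2)+eX_1+X_2e$. In other words,
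\begin{equation}\label{dot}
U_jX_j=X_{j+1}U'_j .
\end{equation}
Hence $U_2U_1X_1=X_3U'_2U'_1$. Since $X_1$ commutes with $R_2$ and $X_3$ commutes with $R_1$, Lemma \ref{defect}(1) gives
$$TX_1=X_3T .$$
Thus an entry of $T$ can be non-zero only if the third and sixth steps of its closed walk have opposite labels. As $\F(T)=T$, the same holds for all three pairs of opposite steps. It remains to consider the entries
$$\langle u_3,u_2,u_1|\,T\,|u_1,u_2,u_3\rangle .$$

Suppose that two of the $u_j$ have the same square. Then the closed walk contains a step followed by its reverse. After a rotation we may assume $u_3=-u_2$. The equation $Th_2=0$ gives
$$\sum_v\sqrt{w_v}\,\langle u_3,u_2,u_1|\,T\,|u_1,v,-v\rangle=0 .$$
We have just seen that the terms with $v\neq u_2$ vanish. So the term with $v=u_2$ vanishes too.

Suppose that the squares of the $u_j$ are distinct. Then each factor of $U_1U_2U_1$ or $U_2U_1U_2$ either keeps two steps in place or exchanges them. To reverse the three steps, all three factors must exchange. The coefficient of an exchange depends only on the ordered signs and labels of the two steps, and is zero when the exchange is impossible. So both words give the product of the coefficients for $(u_1,u_2)$, $(u_1,u_3)$ and $(u_2,u_3)$. Therefore $T=0$.
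\end{proof}

\subsection{Positivity}\label{positivity}
Apply Proposition \ref{evaluation} to the planar $*$-subalgebra of $\sG_\bullet$ generated by $R$. Its 0-boxes and 1-boxes are scalars, so it is evaluable and spherical. Its trace is positive definite by \eqref{GPA trace}. Its 2-box space has the basis $1,h,R$, since $e$, $1-e$ and $R$ are orthogonal and non-zero. So it is a singly-generated Yang-Baxter relation planar algebra. It is a quotient of $\sC_\bullet$ with non-degenerate trace, and therefore it is $\sC^N_\bullet$.

\section{Representations and the trace formula}\label{representations}
Let $V_{n,\lambda}$ be the span of the walks of length $n$ from $\emptyset$ to $\lambda$. It is non-zero exactly when $n-|\lambda|$ is even and non-negative.

\begin{theorem}[Matrix units]\label{units}
Restriction to walks from $\emptyset$ is an isomorphism $\sC^N_n\to\bigoplus_\lambda\End(V_{n,\lambda})$, and
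$\tr(x)=\sum_\lambda d_\lambda\Tr(x|V_{n,\lambda})$.
\end{theorem}

\begin{proof}
The 0-box $\tr(x)$ is a scalar, so we may evaluate \eqref{GPA trace} at $\emptyset$. This gives the formula. Applied to $x^*x$, the formula gives injectivity.

On walks from $\emptyset$ we have $X_1=1$. The 2-box $U'$ is invertible, since $U'\F(U')=i(1+\delta^{-2})$. So by \eqref{dot} the image contains every $X_j$, and hence the projection onto each walk. If two walks in $V_{n,\lambda}$ differ at just one vertex, then some $h_j$ or $R_j$ has a non-zero entry between them. So the image contains the matrix units joining them.

It remains to connect any two walks in $V_{n,\lambda}$ by such changes. We use induction on $n$. Let $\mu,\mu'$ be their penultimate vertices. We may assume $\mu\neq\mu'$. These have a common neighbour $\nu$ with $V_{n-2,\nu}\neq0$: take $\nu=\lambda$ if $|\lambda|<n$, and $\nu=\mu\cap\mu'$ if $|\lambda|=n$. By induction, both walks can be changed so as to begin with the same walk of length $n-2$ to $\nu$. They then differ at one vertex.
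\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{main positivity} and \ref{main trace}]
Under the isomorphism of Theorem \ref{units}, adding a string on the right extends walks by one step. So the principal graph of $\sC^N_\bullet$ is $YL(N)$, and a minimal projection of type $\lambda$ has trace $d_\lambda$. With Section \ref{positivity}, this proves all assertions about $\sC^N_\bullet$.

For generic $q$, replace $\mathbb R$ by the real closed field of Puiseux series in a positive infinitesimal $\theta$, and $\C$ by its extension $\mathbb K$ by $i$. The series $q=e^{i\theta}$ is transcendental, so $\C(q)\subset\mathbb K$. Every $\cot m\theta$ with $m\geq1$ is positive. The construction of $R$, Theorem \ref{braid}, and the trace formula and surjectivity in Theorem \ref{units} now hold on the whole Young lattice. The proofs are the same, with the boundary cases omitted. We obtain surjections
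$$\sC_n\to\bigoplus_\lambda\End(V_{n,\lambda})$$
over $\mathbb K$. They are bijective for $n\leq1$ by Proposition \ref{evaluation}.

Suppose that they are bijective up to $n$. By isotopy, $\sC_nh_n\sC_n$ is an ideal of $\sC_{n+1}$ containing every $h_j$. It is a quotient of $\sC_n\otimes_{\sC_{n-1}}\sC_n$, which has dimension
$$\sum_{|\lambda|\leq n-1}\Big(\sum_{\mu\sim\lambda}\dim V_{n,\mu}\Big)^2=\sum_{|\lambda|\leq n-1}(\dim V_{n+1,\lambda})^2 .$$
Modulo this ideal, $\sC_{n+1}$ is generated by $Q_1,\dots,Q_n$. By Section \ref{hecke}, the quotient has dimension at most $(n+1)!=\sum_{|\lambda|=n+1}(\dim V_{n+1,\lambda})^2$. So the map is bijective for $n+1$.

Finally, the elements $X_1=1$ and $X_{j+1}=U_jX_j(U'_j)^{-1}$ of $\sC_n$ are defined over $\C(q)$, and so are their eigenvalues. Their joint spectral idempotents are the projections onto single walks, which are therefore also defined over $\C(q)$. Hence $\sC_n$ splits over $\C(q)$, and its minimal idempotents have the traces $d_\lambda$.
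\end{proof}

\end{document}
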